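\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\te}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rk}{\mathrm{R}}
\newcommand{\bRk}{\underline{\mathrm{R}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
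\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[A converse to Strassen's inequality]{The rank of tensors with almost commuting slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be complex $n\times n$ matrices whose commutator has rank $r$. Strassen showed that the tensor with slices $\one,A,B$ has border rank at least $n+r/2$. We prove that its border rank is at most $n+\lceil\sqrt{(r+1)n}\,\rceil$, and that for $r\geq 2$ the second term is optimal up to a constant factor. For a general such pair with $r\geq 2$ and $r=o(n)$, we show that the tensor rank and the size of the smallest commuting extension are both $n+(1+o(1))\sqrt{(r-1)n}$. We compute them to within one when $n$ is large compared to $r^3$. The computation rests on an identity between symplectic forms on quiver varieties. This identity gives the lower bounds, and it reduces the upper bounds to an interpolation problem on $\PP^2$.
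\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec-intro}

In this paper, we prove a converse to Strassen's inequality for tensors of format $3\times n\times n$, and we determine the asymptotics of the rank of a general such tensor whose slices almost commute.

The \emph{rank} of a tensor is the least number of decomposable tensors that sum to it. Its \emph{border rank} is the least $R$ such that it is a limit of tensors of rank at most $R$. These invariants measure the complexity of bilinear maps and record the position of a tensor among the secant varieties of a Segre variety (see \cite{BCS}, \cite{Landsberg}). A tensor in $\C^3\te\C^n\te\C^n$ is a triple of $n\times n$ matrices, called its slices. If some linear combination of the slices is invertible, a change of bases brings the triple to the form $(\one,A,B)$. We write $\Rk(A,B)$ and $\bRk(A,B)$ for the rank and border rank of this tensor.

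The basic lower bound for these numbers is Strassen's inequality \cite{Strassen}
\begin{equation}\label{eq-strassen}
\bRk(A,B)\geq n+\tfrac12\rk[A,B].
\end{equation}
In the other direction, the theorem of Motzkin and Taussky \cite{MT} says that a commuting pair is a limit of simultaneously diagonalizable pairs, so it has border rank $n$. Both facts can be understood through the following notion.

\begin{definition}
A \emph{commuting extension} of $(A,B)$ of size $R$ is a pair of commuting $R\times R$ matrices whose upper left $n\times n$ blocks are $A$ and $B$. It is \emph{diagonalizable} if the two matrices are simultaneously diagonalizable.
\end{definition}

Degani, Schiff and Tannor \cite{DST} introduced commuting extensions in their work on cubature formulae. They studied how small an extension can be and found the analog of \eqref{eq-strassen}. Koiran \cite{Koiran} related diagonalizable commuting extensions to tensor rank. For $r\geq 2$ the variety
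$$\Sigma_{n,r}=\{(A,B):\rk[A,B]\leq r\}$$
is irreducible (see \cite{Hulek} and \S\ref{sec-prelim}), so the question of how much the commutator knows about the rank takes the following form.

\begin{problem}\label{prob-main}
Determine the rank, and the size of the smallest commuting extension, of a general pair in $\Sigma_{n,r}$. How large can the border rank of a pair in $\Sigma_{n,r}$ be?
\end{problem}

Strassen \cite{Strassen} settled the case $r=n$, where the answer is $\lceil 3n/2\rceil$, and the case where $n$ is odd and $r=n-1$. Ottaviani \cite{Ottaviani} related the varieties $\Sigma_{n,r}$ and their symmetric analogs to secant varieties and to Barth's description of vector bundles on $\PP^2$ \cite{Barth}; see \cite{LO} for the equations of secant varieties that grew out of this. When $r$ is small, both \eqref{eq-strassen} and a count of parameters give lower bounds below $n+r$. As for upper bounds, a theorem of Elek and Grabowski \cite{EG} implies that self-adjoint or unitary pairs with $r=o(n)$ have border rank $n+o(n)$.

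We now describe our answer. Let $s_0=s_0(n,r)$ be the least integer $s\geq0$ such that
\begin{equation}\label{eq-threshold}
s(s+r+1)+\lfloor r^2/4\rfloor\geq (r-1)n.
\end{equation}

\begin{theorem}\label{thm-main}
Let $2\leq r\leq n$, let $(A,B)$ be a general point of $\Sigma_{n,r}$, and write $\Rk(A,B)=n+s$.
\begin{enumerate}
\item We have $s\geq s_0$ and, with an absolute implied constant,
$$s=\sqrt{(r-1)n}-\frac r2+O\left(1+\sqrt{r^3/n}\right).$$
\item If $r\leq 3$ or $n\geq r^3+600r$, then $s\leq s_0+1$.
\item If $r=2$, then $s=s_0$ for all $n$. For each $r\geq4$, we have $s=s_0$ for all $n$ outside a set of density zero.
\end{enumerate}
The same statements hold if $n+s$ denotes the size of the smallest commuting extension of $(A,B)$.
\end{theorem}

Thus the excess of the rank over $n$ is not bounded by any function of $r$. It is of the order of the geometric mean of $r$ and $n$. For border rank we obtain a bound that holds for every pair.

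\begin{theorem}\label{thm-border}
Let $A,B$ be any $n\times n$ matrices with $r=\rk[A,B]\geq1$. Then
$$\bRk(A,B)\leq n+\left\lceil\sqrt{(r+1)n}\,\right\rceil.$$
If $2\leq r\leq n$, a general pair in $\Sigma_{n,r}$ satisfies $\bRk(A,B)\geq n+\frac12\sqrt{(r-1)n}-\frac18$.
\end{theorem}

These theorems do not answer Problem \ref{prob-main} exactly in all cases. We do not know whether $s=\max(s_0,\lceil r/2\rceil)$ always holds. When $r$ is comparable to $n$ we determine only the order of magnitude of $s$, and for border rank a constant factor separates our two bounds.

The proofs start from a factorization $[A,B]=-IJ$ through $\C^r$. Quadruples $(A,B,I,J)$ of this kind are the monads of framed bundles on $\PP^2$ \cite{Donaldson}, \cite{Nakajima}, and their moduli space carries a symplectic form of rank $2rn$. To a commuting extension of size $n+s$ we attach a representation of a second quiver, whose dimension vector is bounded in terms of $s$ and $r$ alone. The form of $(A,B,I,J)$ turns out to be the difference of the form of the commuting pair and the form of this representation. Comparing ranks gives \eqref{eq-threshold}. The use of the rank of a two-form as an obstruction goes back to Mumford's work on zero-cycles \cite{Mumford}.

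The same identity produces extensions. To show that a family of commuting extensions dominates $\Sigma_{n,r}$, it is enough to show that the form has rank $2rn$ on it. This follows from a Terracini-type statement about the conditions that general points of $\PP^2$ impose on sections of a tensor product of two sheaves with linear resolutions. We prove that statement by specializing both sheaves to direct sums of twisted ideal sheaves of points, in the spirit of the splitting arguments for Segre varieties in \cite{Strassen} and \cite{AOP}.

\subsection*{Organization of the paper}
In \S\ref{sec-prelim}, we will recall the facts we need about quivers, their two-forms and commuting extensions. In \S\ref{sec-identity}, we will prove the symplectic identity and deduce the lower bounds. In \S\ref{sec-family}, we will construct a family of extensions and reduce its dominance to an interpolation problem, which we solve in \S\ref{sec-interpolation}. In \S\ref{sec-rank}, we will prove Theorems \ref{thm-main} and \ref{thm-border} and work out an example.

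\section{Preliminaries}\label{sec-prelim}

In this section, we fix notation and review the symplectic geometry of quiver representations. We refer the reader to \cite{CB} and \cite{Nakajima} for background. All varieties are complex, and $K$ denotes an algebraically closed field containing $\C$.

\subsection{Preprojective representations}
Let $Q$ be a quiver, possibly with loops. A \emph{preprojective representation} $X$ of $Q$ over $K$, with dimension vector $\beta$, assigns to each arrow $e:i\to j$ a pair of matrices $X_e:K^{\beta_i}\to K^{\beta_j}$ and $X_{e}^*:K^{\beta_j}\to K^{\beta_i}$, subject to the relation
$$\sum_e\,(X_eX_e^*-X_e^*X_e)=0.$$
Let $Z_\beta$ be the variety of these representations, and put
$$\delta(\beta)=1-\sum_i\beta_i^2+\sum_{e:i\to j}\beta_i\beta_j.$$

\begin{theorem}[Crawley-Boevey {\cite[Theorem 1.2]{CB}}]\label{thm-CB}
Suppose that $\beta$ is a positive root and that $\delta(\beta)>\sum\delta(\beta^{(k)})$ for every decomposition of $\beta$ as a sum of two or more positive roots $\beta^{(k)}$. Then $Z_\beta$ is irreducible and its general point is a simple representation.
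\end{theorem}

Our main example is the quiver with two vertices, a loop at the first, and $r$ arrows from the second to the first. For $\beta=(n,1)$, the variety $Z_\beta$ is the variety of \emph{framed pairs}
$$Z_{n,r}=\{(A,B,I,J):[A,B]+IJ=0\},$$
where $I$ is an $n\times r$ matrix and $J$ is an $r\times n$ matrix. The relation at the second vertex follows by taking traces. We have $\delta(k,1)=rk$ and $\delta(k,0)=1$. If $r\geq2$, the vector $(n,1)$ lies in the fundamental region, so it is a root and Theorem \ref{thm-CB} applies. Hence $Z_{n,r}$ and its image $\Sigma_{n,r}$ are irreducible. We allow $r>n$ here.

\subsection{The two-form of a representation}
To a preprojective representation $X$ over $K$ we attach the K\"ahler differential form
$$\omega(X)=\sum_e\tr(dX_e\wedge dX_e^*)\in\textstyle\bigwedge^2\Omega_{K/\C}.$$
Let $Y\subset Z_\beta$ be the smallest closed subvariety with $X\in Y(K)$; we call it the \emph{locus} of $X$. We say $X$ is \emph{generic} if $Y=Z_\beta$. The rank of $\omega(X)$ is the rank of the restriction to $Y$ of the standard symplectic form, computed at a general point of $Y$.

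\begin{lemma}\label{lem-form}
The form $\omega(X)$ depends only on the isomorphism class of $X$ over $K$. If the composition factors of $X$ have dimension vectors $\beta^{(k)}$, then
$$\rk\omega(X)\leq2\sum_k\delta(\beta^{(k)}).$$
\end{lemma}

\begin{proof}
The form $\omega(X)$ is the differential of $\sum\tr(X_e\,dX_e^*)$. Conjugating $X$ by $g$ changes this one-form by
$$\tr\Big(g^{-1}dg\sum_e(X_e^*X_e-X_eX_e^*)\Big)=0.$$
This proves the first claim. We may therefore take all the matrices to be block upper triangular with respect to a composition series. Then $\omega(X)$ is the sum of the forms of the composition factors, and we may assume that $X$ is simple.

In this case a general point $y$ of the locus $Y$ is simple, so its stabilizer consists of scalars. The preprojective relation is the moment map for the change of basis group. Hence $Z_\beta$ is smooth at $y$, and $T_yZ_\beta$ is the symplectic orthogonal of the tangent space $O_y$ to the orbit. The form descends to a nondegenerate form on $T_yZ_\beta/O_y$, a space of dimension $2\delta(\beta)$. The bound follows.
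\end{proof}

\begin{corollary}\label{cor-dense}
Let $r\geq2$ and let $X\in Z_{n,r}(K)$.
\begin{enumerate}
\item If $X$ is generic, then $\rk\omega(X)=2rn$.
\item If $\rk\omega(X)\geq2rn$ and $Y$ is the locus of $X$, then $\GL_n\cdot Y$ is dense in $Z_{n,r}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm-CB} and the last paragraph of the previous proof. For (2), note that one composition factor of $X$ has dimension vector $(k,1)$. The others are simple commuting pairs, so they have dimension vector $(1,0)$. Lemma \ref{lem-form} gives $rn\leq rk+n-k$, so $k=n$ and $X$ is simple. Then $T_yY$ must surject onto $T_yZ_{n,r}/O_y$ for general $y\in Y$. Therefore $\GL_n\times Y\to Z_{n,r}$ is dominant.
\end{proof}

\subsection{Tensors and commuting extensions}
The next lemma is a form of the correspondence in \cite{Koiran}. We include the short proof.

\begin{lemma}\label{lem-tensor}
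Let $r\geq2$.
\begin{enumerate}
\item If $(A,B)$ has a diagonalizable commuting extension of size $R$, then $\Rk(A,B)\leq R$.
\item If the general pair in $\Sigma_{n,r}$ has rank at most $R$, then the general pair has a commuting extension of size $R$.
\item If $\bRk(A,B)\leq R$, then $(A,B)$ is a limit of pairs with a commuting extension of size $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by diagonalizing the extension. For the rest, let $S=(S_0,S_1,S_2)$ be a tensor with $S_0$ invertible, and call $(S_0^{-1}S_1,S_0^{-1}S_2)$ its \emph{normalization}. Suppose $S$ has a decomposition
\begin{equation}\label{eq-decomp}
S=\sum_{k=1}^R(1,x_k,y_k)\te v_kv_k'
\end{equation}
with columns $v_k$ and rows $v_k'$. Let $\pi$ be the matrix with columns $S_0^{-1}v_k$, let $\iota$ be the matrix with rows $v'_k$, and let $x,y$ be the diagonal matrices with entries $x_k,y_k$. Then $\pi\iota=\one$, and the normalization is $(\pi x\iota,\pi y\iota)$. In a basis adapted to $\im\iota\oplus\ker\pi$, the pair $(x,y)$ is a commuting extension of the normalization. Tensors of the form \eqref{eq-decomp} are dense among the tensors of rank at most $R$, which proves (3).

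The block matrix
$$\begin{pmatrix}0&S_2&-S_1\\-S_2&0&S_0\\S_1&-S_0&0\end{pmatrix}$$
represents the map $\C^3\te\C^n\to\bigwedge^2\C^3\te\C^n$ induced by $S$, and its rank is $2n$ plus the rank of the commutator of the normalization. Hence applying a general $g\in\GL_3(\C)$ to $(\one,A,B)$ and normalizing defines a birational map of $\Sigma_{n,r}$ to itself. Now take a decomposition of length $R$ of a generic point of $\Sigma_{n,r}$ over $K$. A general $g\in\GL_3(\C)$ carries it to one of the form \eqref{eq-decomp}. The normalization is again a generic point of $\Sigma_{n,r}$, which proves (2).
\end{proof}

\section{The symplectic identity}\label{sec-identity}

In this section, we attach a preprojective representation to a commuting extension of a framed pair. We then use its two-form to bound the size of the extension from below.

\subsection{The representation of an extension}\label{ssec-rep}
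Let $V=K^n$, $U=K^s$ and $W=K^r$, with $r\geq1$. Let $(A,B,I,J)$ be a framed pair, and let
$$\widetilde A=\begin{pmatrix}A&A_{12}\\A_{21}&C\end{pmatrix},\qquad \widetilde B=\begin{pmatrix}B&B_{12}\\B_{21}&D\end{pmatrix}$$
be commuting endomorphisms of $V\oplus U$. The diagonal blocks of the commutator give
\begin{equation}\label{eq-blocks}
[A,B]+A_{12}B_{21}-B_{12}A_{21}=0,\qquad [C,D]+A_{21}B_{12}-B_{21}A_{12}=0.
\end{equation}
Put $H=U\oplus U\oplus W$, and define
$$\varphi=(B_{21},-A_{21},J):V\to H,\qquad \psi=(A_{12},B_{12},-I):H\to V.$$
Given \eqref{eq-blocks}, the equation $[A,B]+IJ=0$ is equivalent to $\psi\varphi=0$.

Choose any subspace $\Lambda\subset H$ with $\im\varphi\subset\Lambda\subset\ker\psi$, and let $\iota:K^q\to H$ be a basis of $\Lambda$. There is a unique $\nu:H\to K^q$ with $\iota\nu=\varphi\psi$. Write $\iota=(\iota_1,\iota_2,\iota_3)$ and $\nu=(\nu_1,\nu_2,\nu_3)$ according to the three summands of $H$.

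Let $Q_r$ be the quiver with three vertices, a loop at the first, two arrows from the first to the second, and $r$ arrows from the third to the second. We assign $(C,D)$ to the loop, $(\nu_1,\iota_1)$ and $(\nu_2,\iota_2)$ to the two arrows, and the columns of $\nu_3$ together with the rows of $\iota_3$ to the $r$ arrows.

\begin{proposition}\label{prop-identity}
These data form a preprojective representation of $Q_r$ with dimension vector $(s,q,1)$, and
\begin{equation}\label{eq-identity}
\omega(A,B,I,J)=\tr(d\widetilde A\wedge d\widetilde B)-\tr(dC\wedge dD)-\tr(d\nu\wedge d\iota).
\end{equation}
\end{proposition}

\begin{proof}
Write $\varphi=\iota\bar\varphi$, so that $\nu=\bar\varphi\psi$. The relation at the second vertex is $\nu\iota=0$, which holds because $\psi\iota=0$. At the first vertex, \eqref{eq-blocks} gives
$$\iota_1\nu_1+\iota_2\nu_2=B_{21}A_{12}-A_{21}B_{12}=[C,D].$$
The relation at the third vertex follows by taking traces.

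Expanding in blocks, we find
\begin{align*}
\tr(d\widetilde A\wedge d\widetilde B)&=\tr(dA\wedge dB)+\tr(dC\wedge dD)+\tr(dA_{12}\wedge dB_{21})-\tr(dB_{12}\wedge dA_{21})\\
&=\omega(A,B,I,J)+\tr(dC\wedge dD)+\tr(d\psi\wedge d\varphi).
\end{align*}
Since $\psi\iota=0$, we have $\tr(\psi\,d\varphi)=\tr(\psi\,d\iota\,\bar\varphi)=\tr(\nu\,d\iota)$. Differentiating this equality gives \eqref{eq-identity}.
\end{proof}

\begin{theorem}\label{thm-rankform}
If the pair underlying $X\in Z_{n,r}(K)$ has a commuting extension of size $n+s$, then
$$\tfrac12\rk\omega(X)\leq n+s+s^2+rs+\lfloor r^2/4\rfloor.$$
\end{theorem}

\begin{proof}
The pair $(\widetilde A,\widetilde B)$ is a preprojective representation of the quiver with one loop. It has $n+s$ composition factors, each with $\delta=1$. By Lemma \ref{lem-form}, the first term on the right of \e\ref{eq-identity} has rank at most $2(n+s)$.

Up to sign, the other two terms make up the form of the representation of $Q_r$. For this quiver,
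$$\delta(s',q',1)=q'(2s'+r-q')\leq s'^2+rs'+\lfloor r^2/4\rfloor$$
and
$$\delta(s',q',0)=1+q'(2s'-q')\leq s'^2+rs'\qquad\textrm{for }(s',q')\neq(0,0).$$
Indeed, the last quantity is at most $1+s'^2$ if $s'\geq1$ and at most $0$ if $s'=0$. Exactly one composition factor is of the first kind, and the numbers $s'$ add up to $s$. Lemma \ref{lem-form} now bounds the rank of this form by $2(s^2+rs+\lfloor r^2/4\rfloor)$.
\end{proof}

\subsection{The lower bounds}
Applying the theorem to a generic framed pair, and using Corollary \ref{cor-dense} (1) and Lemma \ref{lem-tensor} (2), we obtain the following.

\begin{corollary}\label{cor-lower}
Let $r\geq2$. A general pair in $\Sigma_{n,r}$ has no commuting extension of size less than $n+s_0$, and its rank is at least $n+s_0$.
\end{corollary}

The rank of the commutator may drop in a limit, and this costs a factor of two for border rank.

\begin{corollary}\label{cor-border}
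Let $2\leq r\leq n$. If the general pair in $\Sigma_{n,r}$ has border rank at most $n+s$, then $4s^2+s\geq(r-1)n$.
\end{corollary}

\begin{proof}
Let $K$ be an algebraic closure of $\C(Z_{n,r})$, and let $X=(A,B,I,J)$ be the generic point. Every traceless matrix is a commutator, so $[A,B]$ has rank exactly $r$. By Lemma \ref{lem-tensor} (3), the pair $(A,B)$ lies in the closure of the constructible set of pairs with a commuting extension of size $n+s$. Hence there is a pair $(A_\epsilon,B_\epsilon)$ over $K[[\epsilon]]$ that reduces to $(A,B)$ and has such an extension over an algebraic closure of $K((\epsilon))$. By \eqref{eq-blocks}, its commutator has rank at most $2s$.

Using the Smith normal form, write $-[A_\epsilon,B_\epsilon]=I_\epsilon J_\epsilon$ as a composition through $K[[\epsilon]]^{2s}$, with the last $2s-r$ columns of $I_\epsilon$ divisible by $\epsilon$. Two factorizations of a matrix of rank $r$ through $K^r$ differ by an element of $\GL_r(K)$. We may thus assume that the first $r$ columns of $I_\epsilon$ reduce to $I$ and the first $r$ rows of $J_\epsilon$ reduce to $J$. Let $X_\epsilon=(A_\epsilon,B_\epsilon,I_\epsilon,J_\epsilon)$. Theorem \ref{thm-rankform}, with $2s$ in place of $r$, gives
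$$\tfrac12\rk\omega(X_\epsilon)\leq n+s+4s^2.$$

Differentiating coefficients is a derivation $K((\epsilon))\to\Omega_{K/\C}\te_KK((\epsilon))$. It carries $\omega(X_\epsilon)$ to a two-form with coefficients in $K[[\epsilon]]$, whose reduction modulo $\epsilon$ is $\omega(X)$. Neither step increases the rank, so $rn\leq n+s+4s^2$.
\end{proof}

\section{A family of commuting extensions}\label{sec-family}

In this section, we reverse the construction of \S\ref{ssec-rep}. We build diagonalizable extensions from $C$, $D$, $\Lambda$ and a set of points in the plane, and we give a criterion for them to reach the general pair in $\Sigma_{n,r}$.

Fix positive integers $a,b,s$, and put
$$r=a+b,\qquad p=s+a,\qquad q=s+b.$$
Let $U=\C^s$, $W=\C^r$ and $H=U\oplus U\oplus W$. We regard elements of the dual spaces as rows. Let $\Theta$ be the variety of triples $\theta=(C,D,\Lambda)$ with $C,D\in\End U$ and $\Lambda\in\Gr(q,H)$. It has dimension $2s^2+pq$. The annihilator $\Lambda^\perp\subset H^*$ has dimension $p$.

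\subsection{Marked points}
For $z=(x,y)\in\A^2$, define $\kappa_z:U\oplus W\to H$ and $\kappa'_z:U^*\oplus W^*\to H^*$ by
\begin{align*}
\kappa_z(u,w)&=\big((y-D)u,\,-(x-C)u,\,w\big),\\
\kappa'_z(u',w')&=\big(u'(x-C),\,u'(y-D),\,-w'\big).
\end{align*}
The spaces $F_z=\kappa_z^{-1}(\Lambda)$ and $F'_z=(\kappa'_z)^{-1}(\Lambda^\perp)$ have dimension at least $b$ and $a$, respectively. We say $z$ is \emph{regular} if both bounds are attained.

A \emph{marked point} is a regular point $z$ together with lines $\C f\subset F_z$ and $\C f'\subset F'_z$. To it we associate the space
$$\TT=f\te F'_z+F_z\te f'\subset F_z\te F'_z.$$
This is the tangent space at $f\te f'$ to the cone of tensors of rank one, and it has dimension $r-1$. For $f=(u,w)$ and $f'=(u',w')$, put
$$\Phi_z(f\te f')=\big(uu',\ \kappa_z(f)u',\ u\kappa'_z(f'),\ \kappa_z(f)\kappa'_z(f')\big).$$
This defines a linear map
$$\Phi_z:F_z\te F'_z\to\End U\oplus(\Lambda\te U^*)\oplus(U\te\Lambda^\perp)\oplus(\Lambda\te\Lambda^\perp).$$
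We write $(m,g,h,N)$ for the four components of an element of the target. The decomposition of $H$ further splits $g=(g_1,g_2,g_3)$ and $h=(h_1,h_2,h_3)$.

\begin{lemma}\label{lem-construct}
Let $R=n+s$. Suppose that points $z_k=(x_k,y_k)$ and vectors $f_k\in F_{z_k}$, $f'_k\in F'_{z_k}$ satisfy
\begin{equation}\label{eq-moments}
\sum_{k=1}^R\Phi_{z_k}(f_k\te f'_k)=(\one,0,0,N)
\end{equation}
for some $N$. Then there is a framed pair in $Z_{n,r}$ that has a diagonalizable commuting extension with joint eigenvalues $z_k$ and lower right blocks $C,D$, and for which $\im\varphi\subset\Lambda\subset\ker\psi$ and $\varphi\psi=N$. The same holds over any extension field of $\C$.
\end{lemma}

\begin{proof}
Write $f_k=(u_k,w_k)$ and $f'_k=(u'_k,w'_k)$. Let $M=\C^R$, and let $\widetilde A,\widetilde B$ be the diagonal matrices with entries $x_k,y_k$. Let $\pi:M\to U$ and $\widetilde J:M\to W$ have columns $u_k$ and $w_k$. Let $\alpha:U\to M$ and $I:W\to M$ have rows $u'_k$ and $w'_k$. The first three components of \eqref{eq-moments} give
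$$\pi\alpha=\one,\qquad \pi\widetilde A\alpha=C,\qquad\pi\widetilde B\alpha=D,\qquad\widetilde J\alpha=0,\qquad\pi I=0.$$
Put $V=\ker\pi$, and use $\alpha$ to identify $M$ with $V\oplus U$. The lower right blocks of $\widetilde A,\widetilde B$ are then $C,D$. Let $A,B$ be the upper left blocks, and let $J=\widetilde J|_V$. Note that $I$ takes values in $V$.

The map $M\to H$ with columns $\kappa_{z_k}(f_k)$ is $(\pi\widetilde B-D\pi,\,C\pi-\pi\widetilde A,\,\widetilde J)$, and its restriction to $V$ is $\varphi$. The map $H\to M$ with rows $\kappa'_{z_k}(f'_k)$ is $(\widetilde A\alpha-\alpha C,\,\widetilde B\alpha-\alpha D,\,-I)$, which is $\psi$. Hence $\im\varphi\subset\Lambda\subset\ker\psi$ and $\varphi\psi=N$. In particular $\psi\varphi=0$, so $[A,B]+IJ=0$.
\end{proof}

\subsection{Admissible triples}\label{ssec-admissible}
Suppose now that $C$ and $D$ are diagonal, with entries $c_l$ and $d_l$, and that the $s$ \emph{base points} $o_l=(c_l,d_l)$ are distinct. Define $\partial_z:H\to U$ and $\partial'_z:H^*\to U^*$ by
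$$\partial_z(\lambda)=(x-C)\lambda_1+(y-D)\lambda_2,\qquad\partial'_z(\lambda')=\lambda'_1(y-D)-\lambda'_2(x-C).$$
After homogenizing, these are matrices of linear forms on $\PP^2$. If $z\in\A^2$ is not a base point, the exactness of the Koszul complex shows that $\kappa_z$ and $\kappa'_z$ induce isomorphisms
\begin{equation}\label{eq-koszul}
F_z\cong\Lambda\cap\ker\partial_z,\qquad F'_z\cong\Lambda^\perp\cap\ker\partial'_z.
\end{equation}

\begin{definition}
The triple $\theta$ is \emph{admissible} if $C$ and $D$ are diagonal, the base points are distinct and regular, and $\partial_z|_\Lambda$ and $\partial'_z|_{\Lambda^\perp}$ are surjective for every $z$ on the line at infinity.
\end{definition}

For an admissible triple, let $\Psi_z$ be the part of $\Phi_z$ consisting of $N$ and the diagonal entries of $g_1$ and $-g_2$. That is,
$$\Psi_z(f\te f')=\Big(\kappa_z(f)\kappa'_z(f'),\ \big((y-d_l)u_lu'_l,\ (x-c_l)u_lu'_l\big)_{1\leq l\leq s}\Big),$$
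where $u_l$ and $u'_l$ are the coordinates of $u$ and $u'$. We say a collection of marked points $z_k$, with associated spaces $\TT_k$, is \emph{independent} if $\sum\Psi_{z_k}$ is injective on $\bigoplus\TT_k$.

\begin{proposition}\label{prop-criterion}
Suppose some admissible triple $\theta_0$ has $n$ independent marked points. Then a general pair in $\Sigma_{n,r}$ has a diagonalizable commuting extension of size $R=n+s$.
\end{proposition}

\begin{proof}
\emph{Step 1:} count the equations in \eqref{eq-moments}. For any $\theta$, the values of $\Phi_z$ satisfy
\begin{equation}\label{eq-relations}
g_1-h_2=[m,D],\qquad g_2+h_1=[C,m],
\end{equation}
and so does $(m,g,h)=(\one,0,0)$. We claim these $2s^2$ linear conditions are independent at $\theta_0$. On the line at infinity, the tensor product of the two-term complexes $\partial|_\Lambda$ and $\partial'|_{\Lambda^\perp}$ is, up to a twist,
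$$(\Lambda\te\Lambda^\perp)\te\OO(-1)\to\big((\Lambda\te U^*)\oplus(U\te\Lambda^\perp)\big)\te\OO\to\End U\te\OO(1)\to0.$$
The second map is $(g,h)\mapsto x(g_1-h_2)+y(g_2+h_1)$. By admissibility, the complex is exact in the middle and on the right. The kernel of the second map is then a quotient of a sum of copies of $\OO_{\PP^1}(-1)$, so its $H^1$ vanishes. Hence the second map is surjective on global sections, which proves the claim. Over a neighborhood $\Theta^\circ$ of $\theta_0$, the solutions $(m,g,h)$ of \eqref{eq-relations} therefore form a vector bundle of rank $s^2+(p+q)s-2s^2=s^2+rs$.

Let $T$ be the variety parameterizing a triple $\theta\in\Theta^\circ$, marked points $(z_k,\C f_k,\C f'_k)$ for $1\leq k\leq R$, and elements $t_k$ of the lines $\C f_k\te f'_k$. It is smooth of dimension $2s^2+pq+(r+1)R$. Let $T_0\subset T$ be the locus where the first three components of $\sum\Phi_{z_k}(t_k)$ are $(\one,0,0)$. This is the zero locus of a section of a bundle of rank $s^2+rs$, so each of its components has dimension at least
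$$d:=s^2+s+pq+(r+1)n.$$

\emph{Step 2:} find a point of $T_0$ at which $\sum\Phi_{z_k}$ is injective on $\bigoplus_{k\leq R}\TT_k$. Let $\varepsilon_l$ and $\varepsilon'_l$ be the standard bases of $U$ and $U^*$. Take $\theta=\theta_0$. For $l\leq s$, take
$$z_l=o_l,\qquad f_l=(\varepsilon_l,0),\qquad f'_l=(\varepsilon'_l,0),\qquad t_l=f_l\te f'_l.$$
The vectors $f_l$ and $f'_l$ span the kernels of $\kappa_{o_l}$ and $\kappa'_{o_l}$. For $k>s$, take the $n$ given marked points and $t_k=0$. This defines a point $\tau\in T_0$.

An element $\sum_{l\leq s}(f_l\te v'_l+v_l\te f'_l)$ of $\bigoplus_{l\leq s}\TT_l$ has
$$g=\sum\kappa_{o_l}(v_l)\varepsilon'_l,\qquad h=\sum\varepsilon_l\kappa'_{o_l}(v'_l),\qquad N=0.$$
If $g$ and $h$ vanish, then $v_l\in\C f_l$ and $v'_l\in\C f'_l$ for all $l$. If $m$ vanishes as well, the element is zero. Moreover, the diagonal entries of $g_1$ and $g_2$ always vanish, so $\Psi_{o_l}$ is zero on $\TT_l$. Since the last $n$ marked points are independent, $\sum\Phi_{z_k}$ is injective on $\bigoplus_{k\leq R}\TT_k$. This is an open condition on $T$.

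\emph{Step 3:} make every $t_k$ nonzero. Consider the locus in $T_0$ where $t_k=0$ for all $k>s$. At one of its points, write $t_l=(u_l,w_l)\te(u'_l,w'_l)$ for $l\leq s$. The equation $m=\one$ says that the vectors $u_l$ and $u'_l$ are dual bases. The equations $g=0$ and $h=0$ then give $w_l=0$, $w'_l=0$, $Cu_l=x_lu_l$ and $Du_l=y_lu_l$. The point is thus determined by the $s$ pairs $(z_l,\C u_l)$, the subspace $\Lambda$, and the last $n$ marked points. The locus has dimension at most
$$s(s+1)+pq+rn=d-n.$$
Let $T_1$ be a component of $T_0$ through $\tau$. If some $t_k$ with $k>s$ vanished identically on $T_1$, the locus would have dimension at least $d-(n-1)$ at $\tau$. We conclude that all the $t_k$ are nonzero at a general point of $T_1$.

\emph{Step 4:} bound the rank of the form. We identify $\Lambda\te\Lambda^\perp$ with the cotangent space of $\Gr(q,H)$ at $\Lambda$. Consider the map
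$$T_1\to P:=(\A^2)^R\times(\End U)^2\times T^*\Gr(q,H)$$
that records the points $z_k$, the matrices $C,D$, and the pair $(\Lambda,N)$. Near a general point of $T_1$, a fiber consists of tuples of rank one tensors $t_k$ with a fixed value of $\sum\Phi_{z_k}(t_k)$. By Step 2 its tangent space is zero. Hence the map is generically finite, and its image has dimension at least $d$.

If $\iota$ is a local frame of $\Lambda$ and $N=\iota\nu$, then $\tr(\nu\,d\iota)$ is the tautological one-form on the cotangent bundle. Thus
$$\sum_k dx_k\wedge dy_k-\tr(dC\wedge dD)-\tr(d\nu\wedge d\iota)$$
is a symplectic form on $P$. At a general point, its pullback to $T_1$ has rank at least
$$2d-\dim P=2d-(2R+2s^2+2pq)=2rn.$$
Apply Lemma \ref{lem-construct} to the generic point of $T_1$, and let $X$ be the resulting framed pair. By Lemma \ref{lem-form} we have $\tr(d\widetilde A\wedge d\widetilde B)=\sum dx_k\wedge dy_k$ in any basis, so Proposition \ref{prop-identity} identifies the pullback with $\omega(X)$. By Corollary \ref{cor-dense} (2), the conjugates of the framed pairs arising from $T_1$ are dense in $Z_{n,r}$. The proposition follows.
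\end{proof}

\section{The interpolation problem}\label{sec-interpolation}

In this section, we construct admissible triples with many independent marked points. We choose $\Lambda$ so that $F_z$ and $F'_z$ split into lines spanned by vectors of maximal minors. Independence then becomes a question about spaces of polynomials.

\subsection{Products of maximal minors}
Let $S$ be a set of $k\geq1$ base points. Let $L$ be a vector space of dimension $k+1$, equipped with a linear map $\lambda\mapsto(\lambda_{1,l},\lambda_{2,l})\in\C^2$ for each $o_l\in S$. Define $\partial_z:L\to\C^k$ by
$$\partial_z(\lambda)_l=(x-c_l)\lambda_{1,l}+(y-d_l)\lambda_{2,l}.$$
For subspaces of $H$ we use the obvious coordinates, and for subspaces of $H^*$ we use $(-\lambda'_{2,l},\lambda'_{1,l})$. This recovers the maps $\partial_z$ and $\partial'_z$ of \S\ref{ssec-admissible}. Let $\Delta(L)\subset\PP^2$ be the set where $\partial_z$ is not surjective. It contains $S$.

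\begin{definition}\label{def-good}
The space $L$ is \emph{good} for $S$ if
\begin{enumerate}
\item $\Delta(L)$ is a finite subset of $\A^2$, and
\item for each $o_l\in S$, no nonzero $\lambda\in L$ has $\lambda_{1,l}=\lambda_{2,l}=0$ and $\partial_{o_l}(\lambda)=0$.
\end{enumerate}
\end{definition}

Suppose $L$ is good, and let $e(z)\in L$ be the vector of signed maximal minors of $\partial_z$. It spans $\ker\partial_z$ for $z\notin\Delta(L)$. Fix $o_l\in S$ and list its row first. By (2), there is a basis of $L$ in which $\lambda_{1,l}$ and $\lambda_{2,l}$ are the first two coordinates and
$$\partial_z=\begin{pmatrix}x-c_l&y-d_l&0\\ \ast&\ast&\one+\ast\end{pmatrix},$$
where the starred entries vanish at $o_l$. It follows that the minors generate the maximal ideal at $o_l$, and that
$$\big(e_{1,l}(z),\,e_{2,l}(z)\big)=u_l(z)\cdot\big(y-d_l,\,-(x-c_l)\big)$$
for a polynomial $u_l$ with $u_l(o_l)\neq0$. Since $e$ vanishes on $S$, the polynomial $u_l$ vanishes at the other points of $S$.

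\begin{lemma}\label{lem-products}
Let $L$ and $L'$ be good for $S$ and $S'$, with associated polynomials $e,u_l$ and $e',u'_l$. Suppose that $\Delta(L)\cap\Delta(L')=S\cap S'$. Then the coordinates of $e\te e'$, together with the polynomials $(x-c_l)u_lu'_l$ and $(y-d_l)u_lu'_l$ for $o_l\in S\cap S'$, span a space of dimension
$$\dim L\cdot\dim L'+|S\cap S'|.$$
\end{lemma}

\begin{proof}
By the Hilbert-Burch theorem \cite[Theorem 20.15]{Eisenbud}, the transpose of $\partial$ gives a resolution
$$0\to\OO_{\PP^2}(-1)^k\to L^*\te\OO_{\PP^2}\to\cG\to0,$$
where $\cG\subset\OO_{\PP^2}(k)$ is the subsheaf generated by the minors. Define $\cG'\subset\OO_{\PP^2}(k')$ in the same way. Since $\cG'$ has projective dimension at most one, we have $\Tor_1(\cG,\cG')=\Tor_2(\OO(k)/\cG,\cG')=0$. The tensor product of the two resolutions therefore resolves $\cG\te\cG'$. The bundles $\OO(-1)$ and $\OO(-2)$ have no cohomology, so $H^0(\cG\te\cG')=L^*\te L'^*$.

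The map $\cG\te\cG'\to\OO(k+k')$ is injective wherever one of the two sheaves is locally free. At a point of $S\cap S'$ it is the multiplication map $\mathfrak m\te\mathfrak m\to\OO$, whose kernel is $\Tor_2(\C,\C)=\C$. Hence the coordinates of $e\te e'$ span a space of dimension $\dim L\cdot\dim L'-|S\cap S'|$. These polynomials vanish to order at least two at each point of $S\cap S'$. The two additional polynomials indexed by $o_l$ have independent differentials at $o_l$, and they vanish to order at least two at the other points of $S\cap S'$. Together they raise the dimension by $2|S\cap S'|$.
\end{proof}

\subsection{Blocks}
We will take $\Lambda$ to be a direct sum of pieces with $(a,b)=(1,1)$ or $(2,1)$. The next lemma provides them.

\begin{lemma}\label{lem-blocks}
Let $b=1$ and $a\in\{1,2\}$. Partition the set $S$ of base points into $a$ nonempty sets $S_i$, and let $U=\bigoplus U_i$ be the corresponding decomposition. There is a subspace $\Lambda\subset H$, good for $S$, such that $\Lambda^\perp=\bigoplus\Lambda'_i$, where each $\Lambda'_i\subset(U_i\oplus U_i\oplus W)^*$ is good for $S_i$ and $\Delta(\Lambda)\cap\Delta(\Lambda'_i)=S_i$.
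\end{lemma}

\begin{proof}
Put $s_i=|S_i|$ and $H_i=U_i\oplus U_i\oplus W$. Choose general subspaces $\Lambda_i\subset H_i$ of dimension $s_i+a$, and let $\Lambda'_i\subset H_i^*$ be their annihilators, which have dimension $s_i+1$. If $a=1$, put $\Lambda=\Lambda_1$. If $a=2$, both $\Lambda_i$ surject onto $W$, and we put $\Lambda=\Lambda_1\times_W\Lambda_2$. In either case $\dim\Lambda=s+1$ and $\Lambda^\perp=\bigoplus\Lambda'_i$.

For $z\in\PP^2\setminus S_i$, let $H_i^+\subset H_i$ be the kernel of $\partial_z$, and let $H_i^-\subset H_i$ be the image of the transpose of $\partial'_z$. Then $\dim H_i^-=s_i$ and $H_i^+=H_i^-\oplus W$. Put $k_i=\dim(\Lambda_i\cap H_i^-)$. We have $z\in\Delta(\Lambda'_i)$ if and only if $k_i>0$. For fixed $z$, this is a Schubert condition of codimension two on $\Lambda_i$.

Fix $z\notin S$. We claim that the condition $z\in\Delta(\Lambda)$ has codimension at least two in the space of choices, and that $z\in\Delta(\Lambda)\cap\Delta(\Lambda'_i)$ has codimension at least three. If $a=1$, then $z\in\Delta(\Lambda)$ means $\dim(\Lambda\cap H_1^+)\geq2$. This is an irreducible Schubert variety of codimension two, different from the previous one, and the claim follows.

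Suppose $a=2$. Outside a set of codimension three, we have $\dim(\Lambda_i\cap H_i^+)=2$ for both $i$ and $k_1+k_2\leq1$. Let $W_i$ be the image of $\Lambda_i\cap H_i^+$ in $W=\C^3$, so that $\dim W_i=2-k_i$. Then
$$\dim(\Lambda\cap\ker\partial_z)=k_1+k_2+\dim(W_1\cap W_2).$$
This exceeds one in two cases: either the $W_i$ are equal planes, or some $k_i=1$ and the line $W_i$ lies in the other plane. Moving one of the $\Lambda_i$ by $\GL(W)$ shows that the first case has codimension at least two and the second has codimension at least three. This proves the claim.

Letting $z$ vary over $\PP^2$ and over the line at infinity, we see that condition (1) of Definition \ref{def-good} holds for $\Lambda$ and the $\Lambda'_i$, and that $\Delta(\Lambda)\cap\Delta(\Lambda'_i)\subset S$. The finitely many points of $S\setminus S_i$ do not lie in $\Delta(\Lambda'_i)$ for a general choice, so the intersection is $S_i$.

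Condition (2) for $\Lambda'_i$, and for $\Lambda$ when $a=1$, asks that a general subspace of dimension $s_i+1$ meet a fixed subspace of codimension $s_i+1$ trivially, so it holds. Suppose $a=2$ and, say, $o_l\in S_1$. The equations in (2) cut out a line in $\Lambda_1$ and a plane in $\Lambda_2$, and both inject into $W$. For a general choice their images meet trivially, so (2) holds for $\Lambda$.
\end{proof}

\subsection{A numerical criterion}\label{ssec-numerical}
For the rest of the paper, let $r\geq2$, $a=\lceil r/2\rceil$, $b=\lfloor r/2\rfloor$ and $s\geq a$. Put $t=\lfloor p/a\rfloor\geq2$, and write
$$p=p_1+\cdots+p_a,\qquad p_i\in\{t,t+1\}.$$
Put $s_i=p_i-1$, so that $\sum s_i=s$. We group the indices $i$ into $b$ \emph{blocks}. The $j$th block is $\{j\}$, except that for odd $r$ the last block is $\{b,b+1\}$. Let $q_j-1$ be the sum of the $s_i$ over the $j$th block, so that $\sum q_j=q$. Finally, put
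$$c_{ij}=\begin{cases}p_iq_j+s_i&\textrm{if $i$ lies in the $j$th block,}\\p_iq_j&\textrm{otherwise,}\end{cases}\qquad\quad C_j=\sum_ic_{ij}=(p+1)q_j-1.$$

\begin{proposition}\label{prop-numerical}
Suppose $n=n_1+\cdots+n_b$, where the $n_j$ are nonnegative integers with
\begin{equation}\label{eq-numerical}
n_j\leq c_{ij}\quad\textrm{for all $i$ and $j$},\qquad\quad n+(a-1)n_j\leq C_j\quad\textrm{for all $j$}.
\end{equation}
Then for every $n'\leq n$, a general pair in $\Sigma_{n',r}$ has a diagonalizable commuting extension of size $n'+s$.
\end{proposition}

\begin{proof}
For each block, choose data as in Lemma \ref{lem-blocks} with $|S_i|=s_i$, and let $\theta_0$ be the direct sum. Thus
$$\Lambda=\bigoplus_{j=1}^b\Lambda^{(j)},\qquad\Lambda^\perp=\bigoplus_{i=1}^a\Lambda'_i,\qquad\dim\Lambda^{(j)}=q_j,\qquad\dim\Lambda'_i=p_i.$$
Translating the base points of one block translates its sets $\Delta$. We may therefore assume that the sets $\Delta$ from different blocks are disjoint.

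The spaces $F_z$ and $F'_z$ split accordingly into $b$ and $a$ summands. By \eqref{eq-koszul}, a summand is a line if $z$ is outside the corresponding set $\Delta$. By condition (2) of Definition \ref{def-good}, it is also a line at its own base points, where it is the kernel of $\kappa_z$ or $\kappa'_z$. Hence all the base points are regular, and $\theta_0$ is admissible.

Over the open set where all the vectors of minors are nonzero, they trivialize the summands and identify $F_z\te F'_z$ with $\C^b\te\C^a$. Each coordinate of $\Psi_z$ is then a polynomial in $z$ times a single entry $(j,i)$ of $\C^b\te\C^a$. Let $E_{ij}$ be the space spanned by the polynomials that occur for the entry $(j,i)$. Lemma \ref{lem-products} gives $\dim E_{ij}=c_{ij}$. We regard $E_j=\bigoplus_iE_{ij}$ as a space of functions with values in $(\C^a)^*$; it has dimension $C_j$. A collection of marked points is independent if and only if the evaluation map
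$$\bigoplus_jE_j\to\bigoplus_k\TT_k^*$$
is surjective.

For each $j$, take $n_j$ marked points \emph{of type $j$}, meaning that $f$ is the $j$th basis vector of $\C^b$. Let the points $z_k$ and the vectors $f'_k\in\C^a$ be general. The evaluation map is then a direct sum over $j$. On $E_j$, it evaluates a function at the $n_j$ points of type $j$, and it pairs the value at $z_k$ with $f'_k$ at each of the other $n-n_j$ points.

Since $n_j\leq\dim E_{ij}$ for every $i$, the points of type $j$ impose $an_j$ independent conditions on $E_j$. What remains has dimension $C_j-an_j\geq n-n_j$. A general pair $(z_k,f'_k)$ imposes a nontrivial condition on any nonzero space of functions, so the other $n-n_j$ conditions are independent too. This holds on a dense open set of choices for each $j$, hence for all $j$ at once. Any $n'$ of these marked points are independent, and Proposition \ref{prop-criterion} completes the proof.
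\end{proof}

\section{The rank of the general tensor}\label{sec-rank}

In this section, we solve the inequalities \eqref{eq-numerical} and prove the main theorems. We keep the notation of \S\ref{ssec-numerical}.

\subsection{The upper bounds}

\begin{theorem}\label{thm-upper}
Let $r\geq2$ and $s\geq\lceil r/2\rceil$. A general pair in $\Sigma_{n,r}$ has a diagonalizable commuting extension of size $n+s$ in each of the following cases.
\begin{enumerate}
\item $r$ is even and $s(s+r)\geq rn$.
\item Inequality \eqref{eq-threshold} holds, and either $r=2$, or $r=3$ and $s$ is even.
\item $r\geq4$, $s\geq20r$ and $s(s+r+1)\geq(r-1)n$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we verify the hypothesis of Proposition \ref{prop-numerical}, possibly after increasing $n$.

(1) Here $a=b$ and $q_j=p_j$. Take $n_j=\lfloor p_j^2/2\rfloor$. Since $|p_i-p_j|\leq1$, we have $n_i+n_j\leq p_ip_j\leq c_{ij}$. This gives the first inequality in \eqref{eq-numerical}, and summing over $i$ gives the second. Moreover,
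$$\sum_jn_j\geq\frac12\left(\frac{p^2}a-a\right)=\frac{s(s+r)}r.$$

(2) Here $b=1$, and the numbers $c_{i1}$ are all equal. Both inequalities in \eqref{eq-numerical} reduce to $(r-1)n\leq pq+s$, which is \eqref{eq-threshold}.

(3) We have $s(s+r+1)=pq+s-ab$, and we may assume that $n$ is the largest integer with $(r-1)n\leq pq+s-ab$. Since $a\leq3r/5$, the hypothesis $s\geq20r$ gives $t\geq30$. Put
$$\gamma_j=\left\lfloor\frac{C_j-n}{a-1}\right\rfloor.$$
We will show that $\sum\gamma_j\geq n$ and $0\leq\gamma_j\leq tq_j$. As $tq_j\leq c_{ij}$, any integers $0\leq n_j\leq\gamma_j$ with sum $n$ then satisfy \eqref{eq-numerical}.

First, $\sum C_j=pq+s$, so
$$(a-1)\sum_j\gamma_j\geq pq+s-bn-b(a-2)\geq(r-1-b)n=(a-1)n.$$
Next, $q+1\leq p+1\leq a(t+1)\leq(r-1)t$, because $r-1\geq4a/3$. Hence
$$(r-1)n\leq p(q+1)\leq(r-1)pt\leq(r-1)C_j,$$
and $\gamma_j\geq0$.

Finally, $C_j-(a-1)tq_j<q_j(t+a)$, so the bound $\gamma_j\leq tq_j$ will follow from $n\geq q_j(t+a)$. For either parity of $r$ we have $pq+s-ab\geq p^2-a^2\geq a^2(t^2-1)$. Thus
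$$n>\frac{a^2}{r-1}(t^2-1)-1.$$
If $r$ is even, then $a\geq2$, $q_j\leq t+1$ and $a^2/(r-1)\geq1+a/6$. It suffices to have
$$a\left(\frac{t^2-1}6-t-1\right)\geq t+2.$$
If $r$ is odd, then $a\geq3$, $q_j\leq2t+1$ and $a^2/(r-1)\geq2+a/12$. It suffices to have
$$a\left(\frac{t^2-1}{12}-2t-1\right)\geq t+3.$$
Both inequalities hold for $t\geq30$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Corollary \ref{cor-lower} bounds both the rank and the size of the smallest commuting extension from below. By Lemma \ref{lem-tensor} (1), Theorem \ref{thm-upper} bounds both from above. We may therefore treat the two quantities together, and we have $s\geq s_0$. The left side of \eqref{eq-threshold} is at most $(s+\frac{r+1}2)^2$, so
\begin{equation}\label{eq-s0}
s_0\geq\sqrt{(r-1)n}-\frac{r+1}2.
\end{equation}

If $r\leq3$, then $s_0\geq1$ and $s_0=\sqrt{(r-1)n}+O(1)$. Theorem \ref{thm-upper} (2) gives $s=s_0$ for $r=2$. For $r=3$ it applies to whichever of $s_0$ and $s_0+1$ is even. This proves all the claims in these cases.

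Suppose $r\geq4$ and $n\geq600r$. Then $(r-1)n\geq450r^2$, so $s_0\geq20r$ by \eqref{eq-s0}. Let $s_*$ be the least nonnegative integer with $s_*(s_*+r+1)\geq(r-1)n$. Then $s_*\geq s_0$, and Theorem \ref{thm-upper} (3) gives
$$s_0\leq s\leq s_*<\sqrt{(r-1)n+\frac{(r+1)^2}4}-\frac{r+1}2+1.$$
Together with \eqref{eq-s0}, this proves (1) for $n\geq600r$. If $n<600r$, then (1) follows from the trivial bounds $0\leq s\leq2n$, since the error term is of order $n$. (Every tensor of our format has rank at most $3n$, and Lemma \ref{lem-tensor} (2) then provides an extension of that size.)

When $s$ increases by one, the left side of \eqref{eq-threshold} increases by $2s+r+2$. If $n\geq r^3+600r$, then \eqref{eq-s0} gives $s_0\geq r^2/8$, so $s_*\leq s_0+1$. This proves (2). Finally, if $s_*\neq s_0$, then
$$0<(r-1)n-s_0(s_0+r+1)\leq r^2/4.$$
For fixed $r$, only $O(\sqrt x)$ integers $n\leq x$ have this property. This proves (3).
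\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-border}]
Let $r'$ be the even integer in $\{r,r+1\}$, and let $s=\lceil\sqrt{(r+1)n}\,\rceil$. Then $s^2\geq r'n$, and $s\geq r'/2$ because $r\leq n$. By Theorem \ref{thm-upper} (1) and Lemma \ref{lem-tensor} (1), the pairs of rank at most $n+s$ are dense in the irreducible variety $\Sigma_{n,r'}$. Hence every pair in $\Sigma_{n,r'}$ has border rank at most $n+s$.

If the general pair in $\Sigma_{n,r}$ has border rank $n+s$, then Corollary \ref{cor-border} gives $(2s+\frac14)^2\geq(r-1)n$, which is the lower bound.
\end{proof}

\begin{example}
Take $n=10000$ and $r=6$, so that Strassen's inequality gives the lower bound $10003$. Inequality \eqref{eq-threshold} reads $s(s+7)+9\geq50000$, and $s_0=221$. For $s=221$ we have $a=b=3$ and $p=224$, and we may take
$$(p_1,p_2,p_3)=(75,75,74),\qquad(C_1,C_2,C_3)=(16874,16874,16649).$$
Every $c_{ij}$ is at least $74^2=5476$, and $(n_1,n_2,n_3)=(3400,3400,3200)$ satisfies \eqref{eq-numerical}. A general pair in $\Sigma_{10000,6}$ therefore has rank exactly $10221$. By Corollary \ref{cor-border} its border rank is at least $10112$, and no pair in $\Sigma_{10000,6}$ has border rank greater than $10221$.
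\end{example}

\begin{thebibliography}{99}

\bibitem{AOP} H. Abo, G. Ottaviani and C. Peterson, Induction for secant varieties of Segre varieties, \emph{Trans. Amer. Math. Soc.} 361 (2009), 767--792.

\bibitem{Barth} W. Barth, Moduli of vector bundles on the projective plane, \emph{Invent. Math.} 42 (1977), 63--91.

\bibitem{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi, \emph{Algebraic complexity theory}, Springer, 1997.

\bibitem{CB} W. Crawley-Boevey, Geometry of the moment map for representations of quivers, \emph{Compositio Math.} 126 (2001), 257--293.

\bibitem{DST} I. Degani, J. Schiff and D. J. Tannor, Commuting extensions and cubature formulae, \emph{Numer. Math.} 101 (2005), 479--500.

\bibitem{Donaldson} S. K. Donaldson, Instantons and geometric invariant theory, \emph{Comm. Math. Phys.} 93 (1984), 453--460.

\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

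\bibitem{EG} G. Elek and \L. Grabowski, Almost commuting matrices with respect to the rank metric, \emph{Groups Geom. Dyn.} 15 (2021), 1059--1083.

\bibitem{Hulek} K. Hulek, A remark on certain matrix varieties, \emph{Linear and Multilinear Algebra} 10 (1981), 169--172.

\bibitem{Koiran} P. Koiran, On tensor rank and commuting matrices, arXiv:2006.02374.

\bibitem{Landsberg} J. M. Landsberg, \emph{Tensors: geometry and applications}, Amer. Math. Soc., 2012.

\bibitem{LO} J. M. Landsberg and G. Ottaviani, Equations for secant varieties of Veronese and other varieties, \emph{Ann. Mat. Pura Appl.} 192 (2013), 569--606.

\bibitem{MT} T. S. Motzkin and O. Taussky, Pairs of matrices with property L. II, \emph{Trans. Amer. Math. Soc.} 80 (1955), 387--401.

\bibitem{Mumford} D. Mumford, Rational equivalence of $0$-cycles on surfaces, \emph{J. Math. Kyoto Univ.} 9 (1969), 195--204.

\bibitem{Nakajima} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.

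\bibitem{Ottaviani} G. Ottaviani, Symplectic bundles on the plane, secant varieties and L\"uroth quartics revisited, \emph{Quad. Mat.} 21 (2007), 315--352.

\bibitem{Strassen} V. Strassen, Rank and optimal computation of generic tensors, \emph{Linear Algebra Appl.} 52/53 (1983), 645--685.

\end{thebibliography}

\end{document}
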